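\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\oa}{\overline{\alpha}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}

\title[A direct proof of global regularity]{A direct proof of global $C^{1,\alpha}$-regularity for singular/degenerate fully nonlinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the global $C^{1,\alpha}$-estimate of Baasandorj, Byun, Lee and Lee for singular/degenerate fully nonlinear elliptic equations. The maximum principle yields an explicit bound for the distance from a solution to a solution of the homogeneous uniformly elliptic equation, and one iteration finishes the proof. The argument needs neither compactness nor Ishii-Lions estimates, and it treats the singular and degenerate cases together.
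\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

This paper deals with the regularity up to the boundary of viscosity solutions to the Dirichlet problem
\begin{align}\label{me}
\left\{\begin{array}{rcll}
\Phi(x,|Du|)F(D^2u) &=& f(x) & \text{in } \Omega, \\
u&=&g & \text{on } \partial\Omega.
\end{array}\right.
\end{align}
Here $F$ is uniformly $(\lambda,\Lambda)$-elliptic, $\Phi(x,t)$ grows in $t$ at a rate between two powers $i(\Phi)\le s(\Phi)$, $f$ is bounded, $g$ is of class $C^{1,\beta_g}$, and $\Omega$ is a $C^{1,1}$-domain. The precise assumptions (A1)--(A4) are listed in Section~\ref{preliminaries}. We write $\oa\equiv\oa(n,\lambda,\Lambda)\in(0,1)$ for any exponent for which the interior $C^{1,\oa}$-estimate holds for the uniformly $(\lambda,\Lambda)$-elliptic equations $F(D^2h)=0$; see \cite{CC}.

For $\Phi(x,t)=t^p$ with $p\ge0$, interior $C^{1,\alpha}$-regularity is due to Imbert and Silvestre \cite{IS1}, and the sharp exponent to Ara\'ujo, Ricarte and Teixeira \cite{ART}. Boundary estimates were obtained in \cite{BD2,AS} for $C^2$-domains and in \cite{LLW} for $C^{1,\alpha}$-domains. For $-1<p<0$ we refer to \cite{BD1,BD3,DL}. The general class \eqref{me} was treated by Baasandorj, Byun, Lee and Lee, in the interior in \cite{BBLL1} and globally in \cite{BBLL2}. Recent extensions and variants include \cite{BO,BKK,WJ}. To our knowledge, the proofs that cover the degenerate case all rest on the scheme of \cite{IS1}. One first proves equicontinuity for the shifted equations $\Phi(x,|\xi+Du|)F(D^2u)=f$, uniformly in $\xi\in\R^n$, by the Ishii-Lions method or by the estimates of \cite{IS2}. One then passes to the limit along a sequence of counterexamples, removes the gradient factor from the limit equation by a cutting lemma, and iterates.

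Our aim is to prove the main theorem of \cite{BBLL2} without this scheme. We obtain it in the following form.

\begin{theorem}[Global $C^{1,\alpha}$-regularity]\label{thm:main}
Assume \textup{(A1)--(A4)}, and let
\begin{align}\label{alpha}
\alpha\in(0,\oa)\cap\left(0,\frac{1}{1+s(\Phi)}\right]\cap(0,\beta_g].
\end{align}
Then every viscosity solution $u$ of \eqref{me} belongs to $C^{1,\alpha}(\overline\Omega)$, and
\begin{align*}
\norm{u}_{C^{1,\alpha}(\overline\Omega)}\le c\left(1+\norm{u}_{L^\infty(\Omega)}+\norm{g}_{C^{1,\beta_g}(\partial\Omega)}+\norm{f/\nu_0}_{L^\infty(\Omega)}^{\frac{1}{1+i(\Phi)}}\right)
\end{align*}
with $c\equiv c(n,\lambda,\Lambda,i(\Phi),L,\alpha,\Omega)$.
\end{theorem}

The range \eqref{alpha} contains that of \cite[Theorem 1.1]{BBLL2}, which requires in addition that $\alpha<\beta_g$ and, if $i(\Phi)<0$, that $\alpha\le 1/(1+s(\Phi)-i(\Phi))$. The dependence of $c$ on $\Omega$ is implicit in \cite{BBLL2}. It cannot be avoided, as is seen from the harmonic function in $B_1\setminus\overline{B_\varepsilon}$ with boundary values $0$ and $1$. The existence theorem of \cite{BBLL2} is not discussed here.

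Our strategy is to compare $u$, in a small ball or half-ball $U$, with a solution of $F(D^2h)=0$ having almost the same boundary values. We estimate $u-h$ explicitly (Lemma~\ref{approxlem}) by examining a maximum point of
\[
u-h-\varepsilon\sqrt{\dist(\cdot,\partial U)}.
\]
The obstacle is that the gradient may be small at this point, and then the equation says nothing. We therefore double the variables, with a penalty whose slope is never below a given $\delta>0$. Off the diagonal, the gradient is at least $\delta$ and the equation applies. On the diagonal, a strict supersolution would almost have an interior minimum, and the minimum principle bounds $\varepsilon$. The square root compensates exactly for the growth of $Dh$ near $\partial U$, so no modulus of continuity of $u$ is required. The theorem then follows from one barrier and a Campanato-type iteration. Besides the theorem on sums, the only PDE results we quote are classical facts about $F(D^2h)=0$, collected in Lemma~\ref{classical}. In particular, the interior result of \cite{BBLL1} is not used.

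Several ideas are borrowed. Iterating a comparison with the homogeneous equation is Caffarelli's method \cite{Ca}, and an approximation lemma with an algebraic rate appears, for uniformly elliptic equations, in \cite{SS}. A cone is used to make the test gradient nonzero in \cite[Lemma 6]{IS1}, and Barles and Busca \cite{BB} handle vanishing gradients in comparison proofs by translating one function against the other. Lemma~\ref{doubling} is a quantitative relative of these two arguments. Viewing the singular factor as a sublinear gradient term goes back to Birindelli and Demengel \cite{BD3}. Our barrier is a variant of their distance barriers \cite{BD2}, and we replace the curved boundary by a nearby flat one as in \cite{LZ,LLW,DL}. What appears to be new is Lemma~\ref{approxlem} and its proof.

Section~\ref{preliminaries} contains the assumptions, the quoted results and a normalization. The approximation lemma is proved in Section~\ref{comparison}, the barrier is constructed in Section~\ref{boundary}, and Theorem~\ref{thm:main} is proved in Section~\ref{C1alpha}.

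\section{Preliminaries}\label{preliminaries}

We write $x=(x',x_n)\in\R^n$, $B_r=B_r(0)$, $B_r^+=B_r\cap\{x_n>0\}$ and $T_r=B_r\cap\{x_n=0\}$. The space of real symmetric $n\times n$ matrices is $\mathcal S(n)$, and the letter $\ell$ always denotes an affine function. The assumptions are those of \cite{BBLL2}.

\begin{description}
\item[(A1)] $F:\mathcal S(n)\to\R$ is continuous, $F(0)=0$, and for some $0<\lambda\le\Lambda$,
\[
\lambda\tr N\le F(M+N)-F(M)\le\Lambda\tr N\qquad\text{for all } M,N\in\mathcal S(n),\ N\ge0.
\]
\item[(A2)] $\Phi$ is continuous and nonnegative on $\Omega\times(0,\infty)$. There are $s(\Phi)\ge i(\Phi)>-1$, $L\ge1$ and $0<\nu_0\le\nu_1$ such that $\nu_0\le\Phi(x,1)\le\nu_1$ and
\[
L^{-1}\kappa^{i(\Phi)}\Phi(x,t)\le\Phi(x,\kappa t)\le L\kappa^{s(\Phi)}\Phi(x,t)\qquad\text{for all }x\in\Omega,\ t>0,\ \kappa\ge1.
\]
\item[(A3)] $f\in C(\Omega)\cap L^\infty(\Omega)$, and $g\in C^{1,\beta_g}(\partial\Omega)$ with $\beta_g\in(0,1)$.
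\item[(A4)] $\Omega$ is a bounded $C^{1,1}$-domain in $\R^n$, $n\ge2$.
\end{description}
The display in (A2) says that $\Phi(x,t)/t^{i(\Phi)}$ is almost non-decreasing and $\Phi(x,t)/t^{s(\Phi)}$ is almost non-increasing, with constant $L$.

By (A4), there is $R\in(0,1]$ such that $\Omega$ has an interior and an exterior tangent ball of radius $R$ at each boundary point \cite{AKSZ}. If $0\in\partial\Omega$ and $e_n$ is the inner normal at $0$, this means that
\begin{align}\label{balls}
\left\{x_n>\frac{|x|^2}{2R}\right\}\subset\Omega\subset\left\{x_n>-\frac{|x|^2}{2R}\right\}.
\end{align}
We fix $\alpha$ as in \eqref{alpha}. The letter $C$ denotes a positive constant that may change from line to line. Both $C$ and the radii $r_0,r_1,r_2$ below depend only on $n,\lambda,\Lambda,\alpha$ and $R$.

\begin{definition}\label{def:visc}
A function $u\in C(\overline\Omega)$ is a \emph{viscosity solution} of \eqref{me} if $u=g$ on $\partial\Omega$ and the following holds. Whenever $\varphi\in C^2$, $u-\varphi$ has a local maximum (resp.\ minimum) at $x\in\Omega$, and $D\varphi(x)\ne0$, we have
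\[
\Phi(x,|D\varphi(x)|)F(D^2\varphi(x))\ge f(x)\qquad(\text{resp. }\le f(x)).
\]
\end{definition}

Nothing is required of test functions with zero gradient, so this notion includes those of \cite{BBLL2} and \cite{BD1}. Equations and inequalities that do not involve the gradient are understood in the usual viscosity sense.

We shall use the following results. The first is the theorem on sums for a penalty that depends only on $x-y$; here $\overline J^{2,\pm}$ are the limiting superjet and subjet.

\begin{lemma}[{\cite[Theorem 3.2]{CIL}}]\label{sums}
Let $u,w$ be continuous in an open set. Suppose that $u(x)-w(y)-\phi(x-y)$ has a local maximum at $(\hat x,\hat y)$, where $\phi$ is $C^2$ near $\hat x-\hat y$, and let $p=D\phi(\hat x-\hat y)$. Then there are matrices $X\le Y$ with $(p,X)\in\overline J^{2,+}u(\hat x)$ and $(p,Y)\in\overline J^{2,-}w(\hat y)$.
\end{lemma}

\begin{lemma}[The homogeneous equation]\label{classical}
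Let $F$ satisfy \textup{(A1)}.
\begin{enumerate}[\upshape(i)]
\item Let $U$ be bounded, open and convex. A function $v\in C(\overline U)$ with $F(D^2v)\le0$ (resp.\ $\ge0$) in $U$ attains its minimum (resp.\ maximum) on $\partial U$. Every continuous function on $\partial U$ extends to a solution $h\in C(\overline U)$ of $F(D^2h)=0$.
\item If $h$ is bounded and $F(D^2h)=0$ in $B_r$, then $h\in C^{1,\oa}(\overline{B_{r/2}})$ and
\[
r\norm{Dh}_{L^\infty(B_{r/2})}+r^{1+\oa}[Dh]_{C^{0,\oa}(B_{r/2})}\le C\norm{h}_{L^\infty(B_r)}.
\]
\item If $h\in C(\overline{B_r^+})$ solves $F(D^2h)=0$ in $B_r^+$ and is affine on $T_r$, then there is $\ell$ such that $\ell=h$ on $T_r$, $r|D\ell|\le C\norm{h}_{L^\infty(B_r^+)}$, and
\[
|h(x)-\ell(x)|\le Cr^{-2}|x|^2\norm{h}_{L^\infty(B_r^+)}\qquad\text{in }B_{r/2}^+.
\]
\end{enumerate}
\end{lemma}

For (i) see \cite[Corollary 3.7]{CC} and \cite[Theorem 1.1]{CKLS}, and for (ii) see \cite[Corollary 5.7]{CC}. When $h=0$ on $T_r$, (iii) is contained in \cite[Lemma 4.1]{SS}, restated in \cite[Lemma 2.2]{LZ}. The general case follows by subtracting the affine function $h(x',0)$, whose values and slope are bounded by $\norm{h}_{L^\infty(B_r^+)}$ and $r^{-1}\norm{h}_{L^\infty(B_r^+)}$.

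\begin{remark}[Normalization]\label{rmk:small}
By Taylor's formula on $\partial\Omega$ and $\alpha\le\beta_g$, for each $z\in\partial\Omega$ there is $\ell_z$ with $|D\ell_z|\le N_g$ and $|g(x)-\ell_z(x)|\le N_g|x-z|^{1+\alpha}$ on $\partial\Omega$, where $N_g=c(\Omega)\norm{g}_{C^{1,\beta_g}(\partial\Omega)}$. Set
\[
N:=1+\norm{u}_{L^\infty(\Omega)}+N_g+\left(L^2\norm{f/\nu_0}_{L^\infty(\Omega)}\right)^{\frac1{1+i(\Phi)}}.
\]
By (A2), we have $\Phi(x,Nt)\ge L^{-2}\nu_0N^{i(\Phi)}\min\{t^{i(\Phi)},t^{s(\Phi)}\}$. Since $i(\Phi)>-1$ and $s(\Phi)\le\frac1\alpha-1$, it follows that
\[
\frac{|f(x)|}{N\Phi(x,Nt)}\le\max\{t^{-i(\Phi)},t^{-s(\Phi)}\}\le G(t):=t^{1-\frac1\alpha}+t\qquad\text{for all }t>0.
\]
We replace $u$, $\ell_z$ and $F$ by $u/N$, $\ell_z/N$ and $M\mapsto F(NM)/N$. This preserves (A1) and gives
\begin{gather}
-G(|Du|)\le F(D^2u)\le G(|Du|)\quad\text{in }\Omega,\label{N1}\\
|u|\le1\ \text{ in }\overline\Omega,\qquad |D\ell_z|\le1,\qquad |u(x)-\ell_z(x)|\le|x-z|^{1+\alpha}\ \text{ for }x,z\in\partial\Omega.\label{N2}
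\end{gather}
As in Definition~\ref{def:visc}, \eqref{N1} is required only of test functions with nonzero gradient. By continuity, it extends to limiting jets $(p,X)$ with $p\ne0$.

From now on we assume only (A1), (A4), \eqref{N1} and \eqref{N2}, and we have to prove that $\norm{u}_{C^{1,\alpha}(\overline\Omega)}\le C$. These assumptions are invariant under rigid motions and under the replacement of $u$ and $F$ by $-u$ and $M\mapsto-F(-M)$. Hence in Sections~\ref{comparison} and~\ref{boundary} it suffices to prove upper bounds for $u$.
\end{remark}

\section{Comparison with the homogeneous equation}\label{comparison}

We first describe what happens when a strict supersolution touches $u$ from above.

\begin{lemma}\label{doubling}
Let $a,\delta>0$, and let $B=B_\varrho(x_0)$ with $\overline B\subset\Omega$. Suppose that $w\in C^1(\overline B)$ satisfies $F(D^2w)\le-2n\Lambda a$ in $B$ and
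\begin{align}\label{touch}
(u-w)(x)\le(u-w)(x_0)-a|x-x_0|^2\qquad\text{for }x\in\overline B.
\end{align}
Set $K:=\max_{\overline B}|Dw|+a\varrho$. Then at least one of the following holds:
\begin{enumerate}[\upshape(i)]
\item $2n\Lambda a\le\delta^{1-\frac1\alpha}+K$;
\item $\min_{\overline B}|Dw|\le\delta$ and $(a\varrho)^2\le16\delta K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\[
\tau:=\frac{a\varrho^2}{4K}\le\frac\varrho4\qquad\text{and}\qquad\psi(t):=\frac{\delta\tau t}{\tau-t}\quad\text{for }0\le t<\tau.
\]
Then $\psi(0)=0$, $\psi'\ge\psi'(0)=\delta$, $\psi(\tau/2)=\delta\tau$, and $\psi(t)\to\infty$ as $t\to\tau$. Therefore
\[
\Psi(x,y):=u(x)-w(y)-\psi(|x-y|),\qquad x,y\in\overline B,\quad|x-y|<\tau,
\]
attains its maximum at some $(\hat x,\hat y)$. By \eqref{touch},
\[
(u-w)(x_0)\le\Psi(\hat x,\hat y)\le(u-w)(\hat x)+K\tau\le(u-w)(x_0)-a|\hat x-x_0|^2+\frac{a\varrho^2}{4}.
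\]
Thus $|\hat x-x_0|\le\varrho/2$, and so $\hat y\in B_\tau(\hat x)\subset B$.

\textbf{Case 1: $\hat x\ne\hat y$.} We apply Lemma~\ref{sums} with $\phi=\psi(|\cdot|)$. Here $|p|=\psi'(|\hat x-\hat y|)\ge\delta$, and $p=Dw(\hat y)$ because $D_y\Psi(\hat x,\hat y)=0$. Hence $\delta\le|p|\le K$, and \eqref{N1} gives
\[
-\delta^{1-\frac1\alpha}-K\le-G(|p|)\le F(X)\le F(Y)\le-2n\Lambda a.
\]
This is (i).

\textbf{Case 2: $\hat x=\hat y$.} The inequality $\Psi(\hat x,y)\le\Psi(\hat x,\hat x)$ reads
\begin{align}\label{almostmin}
w(y)\ge w(\hat x)-\psi(|y-\hat x|)\qquad\text{for }y\in B_\tau(\hat x).
\end{align}
In particular, $|Dw(\hat x)|\le\psi'(0)=\delta$. By (A1), the function $v:=w+a|\cdot-\hat x|^2$ satisfies $F(D^2v)\le0$ in $B$. The minimum principle and \eqref{almostmin} yield
\[
w(\hat x)=v(\hat x)\ge\min_{\partial B_{\tau/2}(\hat x)}v\ge w(\hat x)-\delta\tau+\frac{a\tau^2}{4}.
\]
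Hence $a\tau\le4\delta$, that is, $(a\varrho)^2\le16\delta K$. This proves (ii).
\end{proof}

The next lemma takes the place of the compactness argument.

\begin{lemma}[Approximation lemma]\label{approxlem}
There is $r_0\in(0,1)$ with the following property. Let $U\subset\Omega$ be an open convex set contained in a ball of radius $r\le r_0$, and let $h\in C(\overline U)$ solve $F(D^2h)=0$ in $U$. If $\norm{h-\ell}_{L^\infty(U)}\le H$, then
\[
\norm{u-h}_{L^\infty(U)}\le\norm{u-h}_{L^\infty(\partial U)}+CQ,
\]
where
\begin{align}\label{Q}
Q:=r^{1+\alpha}+\sqrt{r^{1+\alpha}H}+rH+r^2|D\ell|.
\end{align}
\end{lemma}

\begin{proof}
Let $d:=\dist(\cdot,\partial U)$, so that $d\le r$ in $U$, and let $\varepsilon>0$. We claim that if $u-h-\varepsilon\sqrt d$ attains its maximum over $\overline U$ at a point $x_0\in U$, then
\begin{align}\label{claim}
\varepsilon\sqrt r\le C_*Q
\end{align}
for a constant $C_*\equiv C_*(n,\lambda,\Lambda)$. Granting this, take $\varepsilon=2C_*Q/\sqrt r$. The maximum is then attained on $\partial U$, and so $u-h\le\max_{\partial U}(u-h)+2C_*Q$ in $U$, as required.

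To prove \eqref{claim}, let $\varrho:=d(x_0)/2$ and $B:=B_\varrho(x_0)$. Let $\pi$ be the distance to a supporting hyperplane of $U$ at a point of $\partial U$ nearest to $x_0$. On $U$, the function $\pi$ is affine, $|D\pi|=1$, and $\pi\ge d$ with equality at $x_0$. In particular, $\varrho\le\pi\le3\varrho$ in $\overline B$. We set
\[
w:=h+\varepsilon\sqrt\pi+a|x-x_0|^2,\qquad a:=\frac{\lambda\varepsilon}{96n\Lambda\varrho^{3/2}}.
\]
Then \eqref{touch} holds. Since $D^2\sqrt\pi=-\frac14\pi^{-3/2}D\pi\otimes D\pi$ and $4\cdot3^{3/2}<24$, (A1) gives
\[
F(D^2w)\le-\frac{\lambda\varepsilon}{24\varrho^{3/2}}+2n\Lambda a=-2n\Lambda a\qquad\text{in }B.
\]
Lemma~\ref{classical}(ii), applied to $h-\ell$ in $B_{2\varrho}(x_0)$, shows that $w\in C^1(\overline B)$ and
\begin{align}\label{Dw}
|Dw-D\ell|\le C\left(H/\varrho+a\varrho\right)\qquad\text{in }\overline B.
\end{align}
We now apply Lemma~\ref{doubling} with $\delta=r^\alpha$, noting that $\varepsilon\sqrt r=Ca\varrho\sqrt{\varrho r}$ and $\varrho\le r$.

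If (i) holds, then \eqref{Dw} gives $2n\Lambda a\le r^{\alpha-1}+|D\ell|+CH/\varrho+Ca\varrho$. We fix $r_0$ so small that the last term is at most $n\Lambda a$. Then
\[
\varepsilon\sqrt r\le Ca\varrho r\le C\left(r^{1+\alpha}+r^2|D\ell|+rH\right).
\]

If (ii) holds, then $|Dw|\le\delta$ at some point of $\overline B$, so \eqref{Dw} gives $K\le\delta+C(H/\varrho+a\varrho)$. Hence $(a\varrho)^2\le C\delta(\delta+H/\varrho+a\varrho)$, and Young's inequality yields $a\varrho\le C(\delta+\sqrt{\delta H/\varrho})$. Therefore
\[
\varepsilon\sqrt r\le C\left(\delta r+\sqrt{\delta rH}\right)=C\left(r^{1+\alpha}+\sqrt{r^{1+\alpha}H}\right).
\]
In both cases \eqref{claim} follows.
\end{proof}

\section{Growth estimate near the boundary}\label{boundary}

In this section $0\in\partial\Omega$, and $e_n$ is the inner normal at $0$. At scale $r$, the domain differs from a half-space only within the strip
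\[
S_r:=\left\{x\in\Omega\cap B_r: x_n\le r^2/R\right\}.
\]
Since the strip has width of order $r^2$, a H\"older barrier is enough to control $u$ there.

\begin{lemma}\label{distlem}
There are $r_1\in(0,R/4]$ and $C_1>0$, depending only on $n,\lambda,\Lambda,\alpha$ and $R$, such that $|u-\ell_0|\le C_1r^{1+\alpha}$ in $S_r$ for all $r\le r_1$.
\end{lemma}

\begin{proof}
Let $V:=\Omega\cap B_{r_1}$, with $r_1\le R/4$ to be chosen, and define
\[
\eta(x):=x_n+\frac{|x|^2}{R},\qquad\gamma:=\frac{1+\alpha}{2},\qquad b:=\ell_0+6r_1^{-2}\eta^\gamma.
\]
By \eqref{balls}, we have $|x|^2/2\le\eta\le2r_1<1$ in $\overline V$, and also $\frac12\le|D\eta|\le\frac32$ there. By \eqref{N2}, $|u-\ell_0|\le|x|^{1+\alpha}$ on $\partial\Omega$ and $|u-\ell_0|\le3$ in $\overline V$. Hence
\[
u-\ell_0\le3r_1^{-2}|x|^{1+\alpha}\le6r_1^{-2}\eta^\gamma\qquad\text{on }\partial V,
\]
that is, $u\le b$ on $\partial V$.

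In $V$, put $q:=6r_1^{-2}\gamma\eta^{\gamma-1}\ge4$. Then
\[
Db=D\ell_0+qD\eta,\qquad D^2b=q\left(\frac2RI-\frac{1-\gamma}{\eta}D\eta\otimes D\eta\right).
\]
Thus $1\le|Db|\le2q$, so that $G(|Db|)\le3q$. If $r_1$ is small enough, (A1) gives
\[
F(D^2b)\le q\left(\frac{2n\Lambda}{R}-\frac{\lambda(1-\gamma)}{8r_1}\right)<-3q\le-G(|Db|).
\]
By \eqref{N1}, $u-b$ has no local maximum in $V$, and therefore $u\le b$ in $V$. Finally, in $S_r$ we have $\eta\le2r^2/R$, and so $\eta^\gamma\le Cr^{1+\alpha}$.
\end{proof}

\section{Global \texorpdfstring{$C^{1,\alpha}$}{C1,alpha}-regularity}\label{C1alpha}

For $x\in\overline\Omega$ and $r>0$, we define the excess
\begin{align}\label{excess}
E(x,r):=r^{-1-\alpha}\min_\ell\left\{\norm{u-\ell}_{L^\infty(\Omega\cap B_r(x))}+r^{1+\oa}|D\ell|\right\}.
\end{align}
The term $r^{1+\oa}|D\ell|$ keeps the slopes under control during the iteration.

\begin{lemma}[Decay of the excess]\label{keylemma}
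There are $\rho\in(0,1/4]$ and $r_2>0$, depending only on $n,\lambda,\Lambda,\alpha$ and $R$, such that
\[
E(x,\rho r)\le\tfrac12E(x,r)+C
\]
whenever $r\le r_2$ and either $B_r(x)\subset\Omega$ or $x\in\partial\Omega$.
\end{lemma}

\begin{proof}
We may assume that the center is $0$ and that $r\le\min\{r_0,r_1\}$. Let $\ell$ attain the minimum in \eqref{excess}, set
\[
\mu:=C_1r^{1+\alpha},\qquad H:=r^{1+\alpha}E(0,r)+\mu,
\]
and let $Q$ be given by \eqref{Q}. We first find an affine function $\ell'$ such that
\begin{align}\label{newaffine}
|D\ell'-D\ell|\le CH/r\qquad\text{and}\qquad\norm{u-\ell'}_{L^\infty(\Omega\cap B_{\rho r})}\le C\rho^{1+\oa}H+CQ
\end{align}
for every $\rho\le1/4$, with $C$ independent of $\rho$.

\textbf{Case 1: $B_r\subset\Omega$.} Let $h$ solve $F(D^2h)=0$ in $B_r$ with $h=u$ on $\partial B_r$. Then $|h-\ell|\le H$ by the maximum principle, and $|u-h|\le CQ$ by Lemma~\ref{approxlem}. By Lemma~\ref{classical}(ii) applied to $h-\ell$, the first-order Taylor polynomial $\ell'$ of $h$ at $0$ satisfies \eqref{newaffine}.

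\textbf{Case 2: $0\in\partial\Omega$.} Let $e_n$ be the inner normal at $0$, and put
\[
\zeta:=\frac{r^2}{R}e_n,\qquad U:=\zeta+B_{r/2}^+,\qquad T:=\zeta+T_{r/2}.
\]
Since $|\zeta|\le r/4$, \eqref{balls} shows that $\overline U\subset\Omega\cap B_r$. Moreover,
\begin{align}\label{cover}
T\subset S_r\qquad\text{and}\qquad\Omega\cap B_{\rho r}\subset\left(\zeta+B_{\rho r}^+\right)\cup S_r.
\end{align}
Let $h$ solve $F(D^2h)=0$ in $U$ with
\[
h=\max\left\{u-\mu,\min\{\ell_0,u+\mu\}\right\}\qquad\text{on }\partial U.
\]
Then $|u-h|\le\mu$ on $\partial U$, and $h=\ell_0$ on $T$ by Lemma~\ref{distlem}. As in Case 1, we obtain $|h-\ell|\le H$ and $|u-h|\le\mu+CQ\le CQ$ in $U$. Lemma~\ref{classical}(iii), applied to $h-\ell$ in $U$, provides $\ell'$ such that
\[
\ell'=\ell_0\ \text{ on }T,\qquad|D\ell'-D\ell|\le CH/r,\qquad|h-\ell'|\le C\rho^2H\ \text{ in }\zeta+B_{\rho r}^+.
\]
By \eqref{balls}, every point of $S_r$ lies within $2r^2/R$ of the hyperplane containing $T$, on which $\ell'=\ell_0$. Hence, by Lemma~\ref{distlem},
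\[
|u-\ell'|\le\mu+\frac{2r^2}{R}|D\ell_0-D\ell'|\le\mu+Cr^2\left(1+|D\ell|+H/r\right)\le CQ\qquad\text{in }S_r.
\]
In view of \eqref{cover}, this proves \eqref{newaffine}.

It remains to choose the constants. Write $A:=r^{-1-\alpha}H=E(0,r)+C_1$. Since $r^{1+\oa}|D\ell|\le H$, we have
\[
(\rho r)^{1+\oa}|D\ell'|\le C\rho^{1+\oa}H\qquad\text{and}\qquad Q\le r^{1+\alpha}\left(1+\sqrt A+2r^{1-\oa}A\right).
\]
Using $\ell'$ in the definition of $E(0,\rho r)$, we arrive at
\[
E(0,\rho r)\le C\rho^{\oa-\alpha}A+C\rho^{-2}\left(1+\sqrt A+r^{1-\oa}A\right).
\]
We first fix $\rho$ with $C\rho^{\oa-\alpha}\le1/6$, and then $r_2\le\min\{r_0,r_1\}$ with $C\rho^{-2}r_2^{1-\oa}\le1/6$. By Young's inequality, $C\rho^{-2}\sqrt A$ is at most $A/6$ plus a constant. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1.} We show that $E(x,r)\le C$ for all $x\in\overline\Omega$ and $r>0$. Taking $\ell=0$ in \eqref{excess} gives the bound for $r\ge\rho r_2$. If $x\in\partial\Omega$, iterating Lemma~\ref{keylemma} extends it to all $r>0$. Now let $x\in\Omega$, let $z$ be a nearest boundary point, and put $d:=|x-z|$. For $r\ge\rho d$, the inclusion $B_r(x)\subset B_{r+d}(z)$ gives
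\[
E(x,r)\le(1+d/r)^{1+\alpha}E(z,r+d)\le C.
\]
So the bound holds for $r\ge\rho\min\{d,r_2\}$. Lemma~\ref{keylemma} applies at $x$ for all $r\le\min\{d,r_2\}$, and iterating it gives the bound for the remaining radii.

\textbf{Step 2.} We conclude by the usual Campanato argument. Let $\ell_{x,r}$ attain the minimum in \eqref{excess}, so that $|u-\ell_{x,r}|\le Cr^{1+\alpha}$ in $\overline\Omega\cap B_r(x)$ and $|D\ell_{x,R}|\le C$. Each $y\in\overline\Omega$ lies in the closure of a ball of radius $R$ contained in $\Omega$. Hence $\Omega\cap B_{r'}(y)$ contains a ball of radius $r'/2$ for $r'\le R$. Comparing the two affine functions on that ball, we get
\begin{align}\label{slopes}
|D\ell_{x,r}-D\ell_{y,r'}|\le Cr^\alpha\qquad\text{if }B_{r'}(y)\subset B_r(x)\text{ and }r/2\le r'\le r\le R.
\end{align}
Taking $y=x$ and summing over dyadic scales, we see that $p(x):=\lim_{r\to0}D\ell_{x,r}$ exists and that $|p(x)-D\ell_{x,r}|\le Cr^\alpha$ for $r\le R$. In particular, $|p|\le C$. If $x,y\in\overline\Omega$ and $0<r:=2|x-y|\le R$, these bounds and \eqref{slopes} with $r'=r/2$ yield
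\[
|u(y)-u(x)-p(x)\cdot(y-x)|\le C|x-y|^{1+\alpha},\qquad|p(x)-p(y)|\le C|x-y|^\alpha.
\]
For $|x-y|>R/2$, the second inequality follows from $|p|\le C$. Thus $Du=p$ and $\norm{u}_{C^{1,\alpha}(\overline\Omega)}\le C$. Multiplying by the constant $N$ of Remark~\ref{rmk:small} gives the estimate of the theorem.
\end{proof}

\end{document}
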